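# Semiclassical measures of harmonic oscillators: the optimal rate and the exact quasimode width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnaiz and Macià determined the semiclassical measures of eigenfunctions of a harmonic oscillator with arbitrary frequencies. We strengthen their theorem in two directions. First, we prove a sharp non-asymptotic version. For every eigenspace and every $\hbar$, the set of Husimi measures lies at Hausdorff–Wasserstein distance of order exactly $\sqrt\hbar$ from an explicit set of invariant measures. Second, we classify the semiclassical measures of quasimodes of any width $o(\hbar)$, with no Diophantine hypothesis. For almost every frequency vector in dimension $d\ge2$, there is a sharp transition at width $\hbar^d$. If the frequencies have rational rank at least three, every invariant measure is reached with width $o(\hbar^s)$ for all $s<(3+\sqrt5)/2$, and this exponent is optimal.

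## 1. Introduction

### 1.1. Setting

Let $\omega\in(0,\infty)^d$ and
$$\widehat H=\tfrac12\sum_{j=1}^d\omega_j(-\hbar^2\partial_{x_j}^2+x_j^2).$$
Identify phase space with $\mathbb C^d$ by $z_j=(x_j+i\xi_j)/\sqrt2$, and put $I(z)=(|z_1|^2,\dots,|z_d|^2)$. The classical Hamiltonian is $H=\omega\cdot I$.

Let $v=(v_1,\dots,v_r)$ be a basis of the group $\mathbb Z\omega_1+\dots+\mathbb Z\omega_d$. We call $r$ the *rank* of $\omega$. Then $\omega=A^{\mathsf T}v$ for an integer matrix $A$ with $A\mathbb Z^d=\mathbb Z^r$. Set $J=AI$, so that $H=v\cdot J$. The set $\Sigma=J(H^{-1}(1))$ is a compact polytope with nonempty interior in the hyperplane $\{v\cdot E=1\}$.

The torus $T=(\mathbb R/2\pi\mathbb Z)^r$, with Haar probability measure $dt$, acts by $tz=(e^{i(A^{\mathsf T}t)_j}z_j)_j$. By Kronecker's theorem, a measure is invariant under the flow of $H$ if and only if it is $T$-invariant. We use the following notation.

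- $\sigma_z$ is the invariant probability measure on the orbit $Tz$.
- $\mathcal M$ is the set of invariant probability measures on $H^{-1}(1)$.
- $\mathcal M(E)$ is the set of invariant probability measures on the compact set $J^{-1}(E)$.
- $\mathcal M_{\rm eig}=\bigcup_{E\in\Sigma}\mathcal M(E)$.

Let $(h_k)_{k\in\mathbb N^d}$ be the Hermite basis, where $0\in\mathbb N$. The eigenspaces and eigenvalues of $\widehat H$ are
$$\mathcal E_m=\operatorname{span}\{h_k:Ak=m\},\qquad \lambda(m)=\hbar\Big(v\cdot m+\tfrac12\sum_j\omega_j\Big),\qquad m\in S:=A\mathbb N^d.$$
Write $\Pi_m$ for the orthogonal projection onto $\mathcal E_m$.

For $\psi=\sum c_kh_k$ put
$$\widetilde\psi(z)=(\pi\hbar)^{-d/2}e^{-|z|^2/2\hbar}\sum_k c_k\frac{(\bar z/\sqrt\hbar)^k}{\sqrt{k!}}.\tag{1}$$
The map $\psi\mapsto\widetilde\psi$ is an isometry into $L^2(\mathbb C^d)$. The *Husimi measure* of a unit vector $\psi$ is $\mu_\psi=|\widetilde\psi|^2dz$.

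A *quasimode* consists of $\hbar_n\to0$, real numbers $\lambda_n\to1$, and unit vectors $\psi_n$ whose *width* $\|(\widehat H-\lambda_n)\psi_n\|$ tends to zero. Its Husimi measures are tight. Their weak limit, if it exists, is its *semiclassical measure*. Wigner functions give the same limits, since the Weyl and anti-Wick quantizations of a test function differ by $O(\hbar)$ in norm.

### 1.2. Previous results

Arnaiz and Macià [AM1, Theorem 1] proved that **the semiclassical measures of eigenfunctions are exactly the elements of $\mathcal M_{\rm eig}$**. The isotropic case had been treated in Arnaiz's thesis and by Studnia [St]. Analogous results are known for spheres [JZ] and periodic quantum maps [FD].

In [AM1, Lemma 1], the remainder $O(\sqrt\hbar)$ is obtained for one fixed orbit and a fixed smooth observable, along specially chosen eigenvalues. General measures are then reached through the Krein–Milman theorem, which gives no rate.

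The sequel [AM2] studies quasimodes, also for perturbed operators. For $\widehat H$ it gives two facts. Quasimodes of width $o(\hbar)$ have their measures in $\mathcal M$. If $v$ is Diophantine, sufficiently narrow quasimodes have their measures in $\mathcal M_{\rm eig}$, by separation of eigenvalues [AM2, Theorems 1.6 and 1.9].

To my knowledge, neither a rate for general measures nor a classification between these two extremes was known.

### 1.3. New results

Let $W_p$ denote the $p$-Wasserstein distance on $\mathbb C^d$.

**Theorem 1 (optimal rate).** *Let $1\le p<\infty$. There are an absolute constant $c>0$ and a constant $C=C(A,p)$ such that the following hold for every $\hbar>0$ and every $m\in S$.*

*(a) For every $\mu\in\mathcal M(\hbar m)$ there is a unit vector $\psi\in\mathcal E_m$ with $W_p(\mu_\psi,\mu)\le C\sqrt\hbar$.*

*(b) For every unit vector $\psi\in\mathcal E_m$ there is $\mu\in\mathcal M(\hbar m)$ with $W_p(\mu_\psi,\mu)\le C\sqrt\hbar$.*

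*(c) For every $z\in J^{-1}(\hbar m)$ and every unit vector $\psi$, one has $W_p(\mu_\psi,\sigma_z)\ge c\sqrt\hbar$.*

No regularity of $\mu$ is assumed. The estimate is uniform at and near the singular levels of $J$.

**Corollary 2.** *Let $\hbar_n\to0$ and $m_n\in S$ be any sequences with $\hbar_nm_n\to E$. The weak limits of sequences $\mu_{\psi_n}$, with unit vectors $\psi_n\in\mathcal E_{m_n}$, are exactly the elements of $\mathcal M(E)$. Each is attained along the full sequence.*

This contains the theorem of [AM1]. Indeed, if $\lambda(m_n)\to1$, then $\hbar_nm_n$ is bounded and accumulates only in $\Sigma$. Conversely, each $E=Ay\in\Sigma$, with $y\ge0$, is the limit of $\hbar_nA\lfloor y/\hbar_n\rfloor$.

For quasimodes, fix $\hbar_n\to0$ and $0<\varepsilon_n=o(\hbar_n)$, and consider the groups
$$L_n=\{(\hbar_n\ell,\ \hbar_n\,v\cdot\ell/\varepsilon_n):\ell\in\mathbb Z^r\}\subset\mathbb R^r\times\mathbb R.$$
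After passing to a subsequence, $L_n$ converges in the Kuratowski sense to a closed subgroup $L\subset v^\perp\times\mathbb R$. This means that each point of $L$ is a limit of points of $L_n$, and that each subsequential limit of such points lies in $L$. For $\mu\in\mathcal M$ define $w_L(\mu)\in[0,\infty]$ by
$$w_L(\mu)^2=\inf_\gamma\int\eta^2\,d\gamma(E,\eta).\tag{2}$$
Here $\gamma$ ranges over the probability measures on $\mathbb R^r\times\mathbb R$ that are carried by a single coset of $L$ and have first marginal $J_*\mu$. We set $\inf\emptyset=\infty$.

**Theorem 3 (exact width).** *Let $\omega$ be arbitrary and suppose $L_n\to L$.*

*(a) Suppose a quasimode has semiclassical measure $\mu$, and $w:=\liminf\varepsilon_n^{-1}\|(\widehat H-\lambda_n)\psi_n\|$ is finite. Then $\mu\in\mathcal M$ and $w_L(\mu)\le w$.*

*(b) If $\mu\in\mathcal M$ and $w_L(\mu)<\infty$, then $\mu$ is the semiclassical measure of a quasimode with*
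$$\varepsilon_n^{-1}\|(\widehat H-\lambda_n)\psi_n\|\to w_L(\mu).$$

*(c) The semiclassical measures of quasimodes of width $o(\varepsilon_n)$ are exactly the $\mu\in\mathcal M$ for which $J_*\mu$ is carried by a coset of $L^0=\{g:(g,0)\in L\}$.*

For $s>1$, let $\mathcal Q_s$ be the set of semiclassical measures of quasimodes of width $o(\hbar_n^s)$, over all sequences $\hbar_n\to0$. Call a subspace $U\subset v^\perp$ *$s$-approximable* if it has a basis $(g_i)$ for which there exist $X_n\to\infty$ and $\ell_{i,n}\in\mathbb Z^r$ with
$$\ell_{i,n}/X_n\to g_i,\qquad X_n^{s-1}\,v\cdot\ell_{i,n}\to0\qquad\text{for all }i.\tag{3}$$
The zero subspace is always $s$-approximable.

**Theorem 4 (sharp thresholds).** *For every $\omega$ and $s>1$,*
$$\mathcal Q_s=\{\mu\in\mathcal M:\ \operatorname{supp}\mu\subset J^{-1}(E+U)\text{ for some }E\in\Sigma\text{ and some }s\text{-approximable }U\}.\tag{4}$$
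*If $r\ge2$, the following also hold.*

*(a) $\mathcal Q_s=\mathcal M_{\rm eig}$ if and only if*
$$\inf_{\ell\in\mathbb Z^r\setminus\{0\}}|\ell|^{s-1}|v\cdot\ell|>0.\tag{5}$$
*If $r=2$ and (5) fails, then $\mathcal Q_s=\mathcal M$.*

*(b) For fixed $A$ and Lebesgue almost every $v$, one has $\mathcal Q_s=\mathcal M$ for $s\le r$ and $\mathcal Q_s=\mathcal M_{\rm eig}$ for $s>r$. The same holds for all $s\neq r$ if the frequency ratios are algebraic.*

*(c) Put $s_2=2$, and $s_r=(3+\sqrt5)/2$ for $r\ge3$. For every $\omega$ of rank $r$ and every $s<s_r$, one has $\mathcal Q_s=\mathcal M$. For each $r\ge2$ there is an $\omega$ of rank $r$ with $\mathcal Q_s\ne\mathcal M$ for all $s>s_r$.*

The sufficiency of (5) in (a) is essentially the eigenvalue separation argument of [AM2], and I do not claim it as new. The endpoint $s=s_r$ in (c) is not decided here for $r\ge3$.

## 2. Preliminaries

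By (1), the propagator $e^{-i\tau\widehat H/\hbar}$ transports Husimi measures exactly by the classical flow. In particular, the Husimi measure of an eigenfunction is invariant.

Integrating $|\widetilde\psi|^2$ over the angles gives
$$I_*\mu_\psi=\sum_k|c_k|^2\operatorname{Law}(\hbar Y_{k_1},\dots,\hbar Y_{k_d}),\tag{6}$$
where the coordinates are independent and $Y_n$ has density $y^ne^{-y}/n!$. The variable $Y_n$ is a sum of $n+1$ independent exponential variables. The Marcinkiewicz–Zygmund inequality therefore gives the first of the following bounds, and the second follows from it:
$$\|Y_n-n\|_{L^p}\le C_p\sqrt{n+1},\qquad \|\sqrt{Y_n}-\sqrt n\|_{L^p}\le C_p.\tag{7}$$

If $\mu$ is an invariant probability measure and $J^{-1}(E)\neq\emptyset$, then some $\mu'\in\mathcal M(E)$ satisfies
$$W_p(\mu,\mu')^p\le\int\operatorname{dist}(z,J^{-1}(E))^p\,d\mu(z).\tag{8}$$
To see this, couple $z$ with a Borel choice of nearest point in $J^{-1}(E)$, and average the coupling over $T$.

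The next lemma is the proximity argument of Cook, Gerards, Schrijver and Tardos [CGST].

**Lemma 5.** *If $m\in S$, $y\in[0,\infty)^d$ and $Ay=m$, there is $k\in\mathbb N^d$ with $Ak=m$ and $|k-y|\le C(A)$.*

*Proof.* Choose $k^0\in\mathbb N^d$ with $Ak^0=m$, and a closed orthant $O$ containing $y-k^0$. The rational cone $O\cap\ker A$ has a finite set of integer generators $g_i$, fixed in advance for each orthant. Write $y-k^0=\sum c_ig_i$ with $c_i\ge0$, and put $k=k^0+\sum\lfloor c_i\rfloor g_i$.

Each $k_j$ lies between $k^0_j$ and $y_j$, so $k_j\ge0$. Also $Ak=m$ and $|k-y|\le\sum|g_i|$. ∎

Signed couplings are known to control $W_1$; see for instance [CMMO]. We need a version for $W_p$. Its proof uses linear interpolation in the continuity equation, as in the Dacorogna–Moser and Benamou–Brenier methods; compare [Pe].

**Lemma 6.** *Let $\mu_0,\mu_1$ be probability measures on $\mathbb R^N$ with finite $p$-th moments. Let $\gamma$ be a finite signed measure on $\mathbb R^N\times\mathbb R^N$ with marginals $\mu_0,\mu_1$. Suppose*
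$$e^{2|x-y|}|\gamma|\le\gamma_0+\gamma_1,$$
*where $\gamma_0,\gamma_1\ge0$, the first marginal of $\gamma_0$ is at most $K\mu_0$, and the second marginal of $\gamma_1$ is at most $K\mu_1$. Then $W_p(\mu_0,\mu_1)\le C_{N,p}+2pK$.*

*Proof.* Let $\kappa$ be the probability density proportional to $e^{-\sqrt{1+|u|^2}}$, so that $\kappa(u+a)\le e^{|a|}\kappa(u)$. Put $\rho_i=\kappa*\mu_i$. Each $W_p(\mu_i,\rho_i)$ is bounded in terms of $N$ and $p$. Define the smooth vector field
$$F(u)=\int\!\!\int_0^1(y-x)\,\kappa\big(u-x-\tau(y-x)\big)\,d\tau\,d\gamma(x,y).$$
Then $\operatorname{div}F=\rho_0-\rho_1$, and
$$|F(u)|\le\int e^{2|x-y|}\min\{\kappa(u-x),\kappa(u-y)\}\,d|\gamma|\le K(\rho_0+\rho_1)(u).$$

The densities $\rho_\tau=(1-\tau)\rho_0+\tau\rho_1$ solve the continuity equation with the smooth velocity $b_\tau=F/\rho_\tau$. With $\tau_*=\min(\tau,1-\tau)$, we have
$$|b_\tau|\le K/\tau_*,\qquad \int|b_\tau|^p\rho_\tau\le (K/\tau_*)^{p-1}\int|F|\le2K^p\tau_*^{1-p}.$$
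On $[\epsilon,1-\epsilon]$ the velocity is bounded, so its flow exists globally and transports $\rho_\epsilon$ to $\rho_\tau$. By Minkowski's inequality,
$$W_p(\rho_\epsilon,\rho_{1-\epsilon})\le\int_0^1 2^{1/p}K\tau_*^{1/p-1}d\tau=2pK.$$
Let $\epsilon\to0$ and use the triangle inequality. ∎

## 3. Proof of Theorem 1

By dilation we may take $\hbar=1$. Constants depend only on $A$ and $p$.

**Part (b).** For every $k\in\mathbb N^d$ with $Ak=m$,
$$\operatorname{dist}(z,J^{-1}(m))^2\le\sum_j(|z_j|-\sqrt{k_j})^2.$$
The left side depends only on $I(z)$. The claim follows from (6), (7) and (8).

**Part (c).** The density $2u^{2n+1}e^{-u^2}/n!$ of $\sqrt{Y_n}$ is bounded uniformly in $n$ and $u$, by Stirling's formula. By (6), the law of $|w_1|$ under $\mu_\psi(dw)$ has density bounded by an absolute constant. Since $|w_1|=|z_1|$ on $Tz$,
$$W_p(\mu_\psi,\sigma_z)\ge\int\big||w_1|-|z_1|\big|\,d\mu_\psi(w)\ge c.$$

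**Part (a).** We construct uniformly localized eigenfunctions, orthonormalize them, and superpose them. Let
$$D(w,z)=\min_{t\in T}|w-tz|,$$
which is a metric on the space of orbits.

### Step 1. Uniformly localized eigenfunctions

As in [DHI, AM1], we project a coherent state onto the eigenspace. To obtain uniformity, we replace stationary phase by a comparison with a lattice point count.

**Lemma 7.** *For every $m\in S$ and $z\in J^{-1}(m)$, there is a unit vector $u\in\mathcal E_m$ with*
$$\int e^{D(w,z)^2/4}\,d\mu_u(w)\le C.$$

*Proof.* By Lemma 5, we can move $z$ a bounded distance, keeping the arguments of its coordinates, so that $I(z)=k\in\mathbb N^d$ and $Ak=m$. It suffices to prove the bound for the new point with $D^2/2$ in place of $D^2/4$.

The coherent states $\Phi_z=e^{-|z|^2/2}\sum_{a\in\mathbb N^d} z^ah_a/\sqrt{a!}$ satisfy
$$\widetilde\psi(w)=\pi^{-d/2}\langle\Phi_w,\psi\rangle,\qquad|\langle\Phi_w,\Phi_z\rangle|=e^{-|w-z|^2/2},\qquad\Pi_m\Phi_z=\int_Te^{-im\cdot t}\Phi_{tz}\,dt.$$
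Put
$$n_j=\lfloor\sqrt{k_j}\rfloor+1,\qquad b=\prod_j n_j,\qquad N=\#\{\ell\in\mathbb Z^d:A\ell=0,\ |\ell_j|<n_j\text{ for all }j\}\ge1.$$

For $|\ell_j|\le\sqrt{k_j}$, Stirling's formula gives $e^{-k_j}k_j^{k_j+\ell_j}/(k_j+\ell_j)!\ge c/n_j$. (When $k_j=0$, the left side equals $1$.) Summing the squared coefficients of $h_{k+\ell}$ in $\Phi_z$ yields
$$\|\Pi_m\Phi_z\|^2\ge cN/b.\tag{9}$$

We next prove the matching bound
$$\int_Te^{-|z-tz|^2/8}\,dt\le CN/b.\tag{10}$$
Consider the Fejér kernel
$$F(\theta)=\prod_j\Big|\frac1{n_j}\sum_{a=0}^{n_j-1}e^{ia\theta_j}\Big|^2.$$
Its Fourier coefficients lie in $[0,1/b]$ and vanish unless $|\ell_j|<n_j$ for all $j$. Hence $\int_TF(A^{\mathsf T}t-\theta^0)\,dt\le N/b$ for every $\theta^0$. Also $F\ge(\cos1)^{2d}$ on the box $\{|\theta_j|\le1/n_j\}$. So, for any translate of this box, the set of $t$ for which $A^{\mathsf T}t$ lies in it modulo $2\pi$ has measure at most $CN/b$.

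If $\theta\in[-\pi,\pi]^d$ represents $A^{\mathsf T}t$, then $n_j^2\le2k_j+2$ gives
$$|z-tz|^2=\sum_jk_j|1-e^{i\theta_j}|^2\ge c\sum_jn_j^2\theta_j^2-C.$$
Cover $[-\pi,\pi]^d$ by the boxes centered at $(a_j/n_j)_j$, with $a\in\mathbb Z^d$. The box indexed by $a$ contributes at most $Ce^{-c|a|^2}N/b$ to the integral. Summing over $a$ proves (10).

Finally,
$$|\langle\Phi_w,\Pi_m\Phi_z\rangle|\le e^{-D(w,z)^2/4}\int_Te^{-|w-tz|^2/4}\,dt.$$
Squaring and computing the Gaussian integral in $w$, we get
$$\int e^{D(w,z)^2/2}|\langle\Phi_w,\Pi_m\Phi_z\rangle|^2dw\le C\iint e^{-|tz-t'z|^2/8}\,dt\,dt'\le CN/b.$$
By (9), the vector $u=\Pi_m\Phi_z/\|\Pi_m\Phi_z\|$ has the required property. ∎

### Step 2. Orthonormalization

Let $R\ge1$ be a constant to be chosen. Take a maximal family $(z_i)$ in $J^{-1}(m)$ with $D_{ij}:=D(z_i,z_j)\ge R$ for $i\ne j$. It is finite by compactness. Write $D_i(w)=D(w,z_i)$.

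For any $w$, choose a point nearest to $w$ on each orbit $Tz_i$. These points are $1$-separated, so comparing volumes gives
$$\#\{i:D_i(w)\le\rho\}\le(2\rho+1)^{2d}.\tag{11}$$

Let $u_i$ be given by Lemma 7 at $z_i$, and put $G_{ij}=\langle u_i,u_j\rangle$. Since $D_i^2+D_j^2\ge D_{ij}^2/2$, Cauchy–Schwarz gives $|G_{ij}|\le Ce^{-D_{ij}^2/16}$.

The matrix norm
$$\|B\|_*=\max_i\sum_j|B_{ji}|e^{3D_{ij}}$$
is submultiplicative, by the triangle inequality for $D$. By (11) we can fix $R=R(A)$ so that $\|G-\mathrm{Id}\|_*\le1/2$. The binomial series then defines a Hermitian matrix $B=G^{-1/2}$ with $\|B\|_*\le\sqrt2$.

The vectors $e_i=\sum_jB_{ji}u_j\in\mathcal E_m$ are orthonormal; this is Löwdin's orthonormalization. They satisfy
$$\|e^{3D_i}\widetilde e_i\|_{L^2}\le\sum_j|B_{ji}|e^{3D_{ij}}\|e^{3D_j}\widetilde u_j\|_{L^2}\le C.\tag{12}$$

### Step 3. Superposition

Let $\mu\in\mathcal M(m)$. By maximality, $J^{-1}(m)$ has a partition into invariant Borel sets $V_i\subset\{D_i\le R\}$. Put
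$$\alpha_i=\mu(V_i),\qquad\mu_0=\sum_i\alpha_i\sigma_{z_i},\qquad\psi=\sum_i\sqrt{\alpha_i}\,e_i.$$
Then $\psi$ is a unit vector of $\mathcal E_m$.

Let $\chi_i(w)$ be a Borel choice of a point of $Tz_i$ nearest to $w$. Coupling $w\in V_i$ with $\chi_i(w)$ and averaging over $T$ shows that $W_p(\mu,\mu_0)\le R$. It remains to bound $W_p(\mu_0,\mu_\psi)$.

For a family $(g_i)$ of real integrable functions, define a signed measure $\Gamma[g_i]$ on $\mathbb C^d\times\mathbb C^d$ by
$$\int a\,d\Gamma[g_i]=\sum_i\int_T\int a(t\chi_i(w),tw)\,g_i(w)\,dw\,dt.$$
Its first marginal is $\sum_i(\int g_i)\sigma_{z_i}$. Its second marginal is the $T$-average of $\sum_i g_i\,dw$.

Take $f_i=\sqrt{\alpha_i}\operatorname{Re}(\widetilde e_i\,\overline{\widetilde\psi})$. Orthonormality gives $\int f_i=\alpha_i$. Moreover $\sum_i f_i=|\widetilde\psi|^2$, which is invariant. So $\gamma=\Gamma[f_i]$ has marginals $\mu_0$ and $\mu_\psi$.

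Since $|t\chi_i(w)-tw|=D_i(w)$, the arithmetic–geometric mean inequality gives
$$e^{2|x-y|}|\gamma|\le\Gamma\big[e^{2D_i}|f_i|\big]\le\Gamma\big[\alpha_ie^{6D_i}|\widetilde e_i|^2\big]+\Gamma\big[e^{-2D_i}|\widetilde\psi|^2\big].$$
By (12), the first term on the right has first marginal at most $C\mu_0$. By (11), $\sum_ie^{-2D_i}\le C$, so the second term has second marginal at most $C\mu_\psi$. Lemma 6 gives $W_p(\mu_0,\mu_\psi)\le C$. This proves Theorem 1. ∎

**Proof of Corollary 2.** We use Hoffman's bound [Ho]: if $E,E'\in A[0,\infty)^d$, then every $y\ge0$ with $Ay=E$ lies within $C|E-E'|$ of some $y'\ge0$ with $Ay'=E'$.

It follows that every point of $J^{-1}(E)$ lies within $C|E-E'|^{1/2}$ of $J^{-1}(E')$. By (8), the Hausdorff distance in $W_p$ between $\mathcal M(E)$ and $\mathcal M(E')$ is at most $C|E-E'|^{1/2}$. Take $E'=\hbar_nm_n$, apply Theorem 1(a) and (b), and use that $\mathcal M(E)$ is compact. ∎

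## 4. Proof of Theorem 3

**Part (a).** Pass to a subsequence realizing the lower limit. For fixed $\tau$,
$$\|e^{-i\tau(\widehat H-\lambda_n)/\hbar_n}\psi_n-\psi_n\|\le C|\tau|\varepsilon_n/\hbar_n\to0.$$
Since Husimi measures are transported exactly, $\mu$ is invariant.

The probability measure
$$\gamma_n=\sum_{m\in S}\|\Pi_m\psi_n\|^2\,\delta_{(\hbar_nm,\ (\lambda(m)-\lambda_n)/\varepsilon_n)}$$
is carried by a coset of $L_n$, and $\int\eta^2d\gamma_n\to w^2$. Let $\nu_n$ be its first marginal, and write $\psi_n=\sum c_kh_k$. By (6) and (7),
$$W_1(J_*\mu_{\psi_n},\nu_n)\le C\hbar_n\sum_k|c_k|^2\sqrt{1+|k|}\le C\sqrt{\hbar_n}\,\langle\psi_n,\widehat H\psi_n\rangle^{1/2}\to0.$$
Hence $(\gamma_n)$ is tight. A subsequential limit $\gamma$ has first marginal $J_*\mu$ and satisfies $\int\eta^2d\gamma\le w^2$.

On the support of $\gamma_n$ we have $v\cdot E=\lambda_n+\varepsilon_n\eta+O(\hbar_n)$. Thus $v\cdot E=1$ on the support of $\gamma$, and $\mu\in\mathcal M$.

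Along the subsequence, every point of $\operatorname{supp}\gamma$ is a limit of points of $\operatorname{supp}\gamma_n$. So the difference of any two points of $\operatorname{supp}\gamma$ lies in $L$. Therefore $\gamma$ is admissible in (2), which proves (a).

**Part (b), finite mixtures.** Let $(E_i,\eta_i)$, $1\le i\le N$, lie in one coset of $L$, with the $E_i\in\Sigma$ distinct. Let $\mu_i\in\mathcal M(E_i)$, and let $(\alpha_i)$ be a probability vector. We construct a quasimode with measure $\sum\alpha_i\mu_i$ and
$$\varepsilon_n^{-2}\|(\widehat H-\lambda_n)\psi_n\|^2\to\sum_i\alpha_i\eta_i^2.\tag{13}$$

Choose $\ell_{i,n}\in\mathbb Z^r$, with $\ell_{1,n}=0$, such that
$$(\hbar_n\ell_{i,n},\ \hbar_nv\cdot\ell_{i,n}/\varepsilon_n)\to(E_i-E_1,\ \eta_i-\eta_1).$$
We must realize these differences inside $S$, even when some $E_i$ lie on the boundary of $\Sigma$.

Write $E_i=Ay_i$ with $y_i\ge0$, and put $k_{i,n}=\lfloor y_i/\hbar_n\rfloor$. Let $A'$ be an integer right inverse of $A$. The integer vectors
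$$d_{i,n}=A'(\ell_{i,n}+Ak_{1,n}-Ak_{i,n})$$
are $o(1/\hbar_n)$. Put $t_n=\max_i|d_{i,n}|_\infty$ and
$$m_{i,n}=A\big(k_{i,n}+d_{i,n}+t_n(1,\dots,1)\big).$$
Then $m_{i,n}\in S$, $m_{i,n}-m_{1,n}=\ell_{i,n}$, and $\hbar_nm_{i,n}\to E_i$.

By Corollary 2, there are unit vectors $\psi_{i,n}\in\mathcal E_{m_{i,n}}$ whose Husimi measures tend to $\mu_i$. They are orthogonal for large $n$. Set
$$\psi_n=\sum_i\sqrt{\alpha_i}\,\psi_{i,n},\qquad\lambda_n=\lambda(m_{1,n})-\varepsilon_n\eta_1.$$
Then $\lambda_n\to1$ and (13) holds. The $\mu_i$ have disjoint compact supports, so Cauchy–Schwarz gives $\int|\widetilde\psi_{i,n}\widetilde\psi_{j,n}|\to0$ for $i\neq j$. Hence $\mu_{\psi_n}\to\sum\alpha_i\mu_i$.

**Part (b), general case.** Let $\gamma$ be admissible in (2), with $\int\eta^2d\gamma<\infty$. By the gluing lemma there is a random pair $(Z,\eta)$ such that $Z$ has law $\mu$ and $(J(Z),\eta)$ has law $\gamma$. Take independent copies $(Z_i,\eta_i)$. Since $\int\sigma_z\,d\mu(z)=\mu$, the strong law of large numbers gives, almost surely,
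$$\frac1N\sum_{i\le N}\sigma_{Z_i}\to\mu,\qquad\frac1N\sum_{i\le N}\eta_i^2\to\int\eta^2d\gamma.$$
Almost surely, too, all $(J(Z_i),\eta_i)$ lie in one coset of $L$ and all $J(Z_i)$ lie in $\Sigma$.

Fix such a sample. For each $N$, group the indices $i\le N$ with the same value of $J(Z_i)$, and give each group its value of $\eta_i$ of least modulus. This does not increase the second moment, and the finite case applies.

A diagonal argument, over $N$ and over a minimizing sequence of measures $\gamma$, gives a quasimode with measure $\mu$ and
$$\limsup\varepsilon_n^{-1}\|(\widehat H-\lambda_n)\psi_n\|\le w_L(\mu).$$
Part (a) gives the matching lower bound.

**Part (c).** If $w=0$, the measure $\gamma$ constructed in (a) is carried by $\{\eta=0\}$, so $J_*\mu$ is carried by a coset of $L^0$. Conversely, under that support condition $J_*\mu\otimes\delta_0$ is admissible in (2). Then $w_L(\mu)=0$ and (b) applies. ∎

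## 5. Proof of Theorem 4

### 5.1. Formula (4) and part (a)

Let $\mu\in\mathcal Q_s$. Put $\varepsilon_n=\hbar_n^s$ and pass to a subsequence with $L_n\to L$. The space $U=\operatorname{span}L^0$ satisfies (3) with $X_n=1/\hbar_n$. Theorem 3(c) gives the support condition in (4).

Conversely, suppose $U$ satisfies (3). Choose $N_n\to\infty$ so slowly that $N_n^sX_n^{s-1}v\cdot\ell_{i,n}\to0$ for all $i$. Put $\hbar_n=(N_nX_n)^{-1}$ and $\varepsilon_n=\hbar_n^s$. For $g=\sum c_ig_i\in U$, the vectors $\ell_n=\sum_i\lfloor c_iN_n\rfloor\ell_{i,n}$ satisfy
$$\hbar_n\ell_n\to g,\qquad\hbar_n^{1-s}v\cdot\ell_n\to0.$$
Thus $U\subset L^0$ for every subsequential limit $L$. Theorem 3(c) completes the proof of (4).

Since $\Sigma$ has nonempty relative interior, (4) has two consequences:

- $\mathcal Q_s=\mathcal M_{\rm eig}$ if and only if no nonzero subspace is $s$-approximable.
- $\mathcal Q_s=\mathcal M$ if and only if $v^\perp$ is $s$-approximable.

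A nonzero $g_i$ in (3) contradicts (5). If (5) fails, take nonzero $\ell_n$ with $|\ell_n|^{s-1}|v\cdot\ell_n|\to0$. Then $X_n=|\ell_n|\to\infty$, and any limit point of $\ell_n/X_n$ spans an $s$-approximable line. When $r=2$, this line is $v^\perp$. This proves (a).

### 5.2. Part (b)

Approximability is unchanged by scaling $v$. In this subsection and the next, write $v=(1,\beta)$ with $\beta\in\mathbb R^{r-1}$, and $\ell=(\ell_1,\ell')$. To prove $\mathcal Q_s=\mathcal M$, it suffices to find $X_n\to\infty$ such that each standard basis vector $g'\in\mathbb R^{r-1}$ admits $\ell_n\in\mathbb Z^r$ with
$$\ell_n'/X_n\to g',\qquad X_n^{s-1}v\cdot\ell_n\to0.\tag{14}$$

For almost every $\beta$, condition (5) holds for all $s>r$, by the Borel–Cantelli lemma. For algebraic $\beta$ it holds for all $s>r$ by Schmidt's theorem [Sc]. In both cases, (a) settles the range $s>r$.

Now consider the unimodular lattices
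$$\Lambda_X=\{(X^{r-1}v\cdot\ell,\ \ell'/X):\ell\in\mathbb Z^r\}.$$
If (5) holds for all $s>r$, the shortest nonzero vector of $\Lambda_X$ has length at least $X^{-o(1)}$ as $X\to\infty$. By Minkowski's second theorem, the covering radius of $\Lambda_X$ is then at most $X^{o(1)}$.

Given $s<r$, choose $\epsilon>0$ with $(1+\epsilon)(s-1)<r-1$. A lattice point nearest to $(0,X^\epsilon g')$ satisfies
$$\ell'/X^{1+\epsilon}\to g',\qquad|v\cdot\ell|\le X^{1-r+o(1)}.$$
This gives (14) at the scale $X^{1+\epsilon}$.

For $s=r$ we use a standard ergodic fact: for almost every $\beta$, the trajectory $(\Lambda_{e^t})_{t\ge0}$ equidistributes in the space of unimodular lattices (see [KSW]). In particular, $\Lambda_{X_n}\to\mathbb Z^r$ along some $X_n\to\infty$. Lattice vectors converging to $(0,g')$ give (14) with $s=r$.

### 5.3. Part (c): the universal bound

Let $1=Q_0<Q_1<\cdots$ be the denominators of best simultaneous approximation to $\beta$. Thus the errors
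$$\zeta_i=\operatorname{dist}(Q_i\beta,\mathbb Z^{r-1})=|Q_i\beta-\mathbf p_i|,\qquad \mathbf p_i\in\mathbb Z^{r-1},$$
decrease strictly to $0$, and $\operatorname{dist}(Q\beta,\mathbb Z^{r-1})\ge\zeta_{i-1}$ for $0<Q<Q_i$.

Consecutive vectors $y_i=(Q_i,\mathbf p_i)$ are linearly independent, because $Q_i$ increases while $\zeta_i$ decreases. Hence
$$1\le|Q_i\mathbf p_{i-1}-Q_{i-1}\mathbf p_i|\le2Q_i\zeta_{i-1}.\tag{15}$$

If $r\ge3$, then $y_{i-1},y_i,y_{i+1}$ are independent for infinitely many $i$. Otherwise $v=\lim y_i/Q_i$ would lie in a rational plane. For these $i$, expanding $y_j=Q_jv+O(\zeta_j)$ gives
$$1\le|y_{i-1}\wedge y_i\wedge y_{i+1}|\le CQ_{i+1}\zeta_i\zeta_{i-1}.\tag{16}$$

Consider the lattice $\Gamma_i=\mathbb Z^{r-1}+\mathbb Z\,\mathbf p_i/Q_i$, known as a Farey lattice in the work of Cheung and Chevallier. Each of its vectors has the form $Q\mathbf p_i/Q_i-\mathbf p$ with $|Q|\le Q_i/2$ and $\mathbf p\in\mathbb Z^{r-1}$. If $Q\neq0$, its length is at least $\zeta_{i-1}-\zeta_i/2$. So for large $i$, all nonzero vectors of $\Gamma_i$ have length at least $\zeta_{i-1}/2$.

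By the classical transference theorem, the dual lattice $\Gamma_i^*$ has covering radius at most $C/\zeta_{i-1}$. For $\ell'\in\Gamma_i^*$, the vector $\ell=(-\ell'\cdot\mathbf p_i/Q_i,\ \ell')$ is integral and satisfies
$$|v\cdot\ell|\le|\ell'|\,\zeta_i/Q_i.$$

Suppose $\zeta_i/(Q_i\zeta_{i-1}^s)\to0$ along a subsequence. Along it, choose $X_i$ with $X_i\zeta_{i-1}\to\infty$ and $X_i^s\zeta_i/Q_i\to0$. Taking $\ell'\in\Gamma_i^*$ nearest to $X_ig'$ gives (14).

Consequently, if $\mathcal Q_s\ne\mathcal M$, there is $c>0$ with
$$\zeta_i\ge cQ_i\zeta_{i-1}^s\qquad\text{for all }i\geq1.\tag{17}$$
By (15), $\zeta_{i-1}>\zeta_i\ge c\zeta_{i-1}^{s-1}$, so $s\ge2$.

If $r\ge3$, then (16) and (17) give, for infinitely many $i$,
$$\zeta_i>\zeta_{i+1}\ge cQ_{i+1}\zeta_i^s\ge c\,\zeta_i^{s-1}/\zeta_{i-1}.$$
For these $i$,
$$\zeta_{i-1}\ge c\,\zeta_i^{s-2}\ge c\,\zeta_{i-1}^{(s-1)(s-2)}.$$
Hence $(s-1)(s-2)\ge1$. Since $s\ge2$, this means $s\ge(3+\sqrt5)/2$.

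### 5.4. Part (c): optimality

For $r=2$, take $\omega=(1,\sqrt2)$ and apply (a). For $r\ge3$ we use the following special case of Roy's theorem on rigid systems [Ro, Theorem 1.3].

> Let $a_1<a_2<\cdots$ be positive integers and $F_r=\{a_1,\dots,a_r\}$. For $i\ge r$, obtain $F_{i+1}$ from $F_i$ by replacing one element other than the largest with $a_{i+1}$. Let $q_i$ be the sum of the elements of $F_i$. For $q\in[q_i,q_{i+1}]$, increase the element being replaced by $q-q_i$, and list the resulting $r$ numbers as $P_1(q)\le\dots\le P_r(q)$.
>
> Then there are a unit vector $v\in\mathbb R^r$ and a constant $C_0$ with $|M_j(q)-P_j(q)|\le C_0$ for all $j$ and all $q\ge q_r$. Here $e^{M_j(q)}$ is the $j$-th successive minimum of $\mathbb Z^r$ for the norm $\|\ell\|_q=\max(|\ell|,e^q|v\cdot\ell|)$.

Let $\phi=(1+\sqrt5)/2$, so that
$$s_r=\phi^2=1+\phi=2+1/\phi.$$
Put $a_1=1$ and $a_i=a_{i-1}+1$, except at special indices $r<i_1<i_2<\cdots$, where $a_i=\lceil\phi a_{i-1}\rceil$. Choose the special indices so sparse that $b_\nu:=a_{i_\nu-1}$ satisfies $b_{\nu+1}/b_\nu\to\infty$. In passing from $F_i$ to $F_{i+1}$, replace the smallest element if $i$ is special, and the second largest otherwise.

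For large $\nu$ and $i_\nu<i\le i_{\nu+1}$,
$$F_i=\{b_{\nu-r+3},\dots,b_\nu,\ a_{i-1},a_i\},\qquad q_i=(1+o(1))b_\nu+a_{i-1}+a_i.$$
If $i<i_{\nu+1}$, then $a_i=a_{i-1}+1$ and $a_{i-1}\ge\phi b_\nu$. If $i=i_{\nu+1}$, then $a_i\sim\phi a_{i-1}$ and $b_\nu=o(a_{i-1})$. In both cases,
$$q_i\le(\phi^2+o(1))\,a_{i-1}.\tag{18}$$

Since $P_1$ is unbounded, Roy's vector $v$ has rationally independent coordinates. Changing their signs does not affect the $M_j$, so we may assume they are positive. Take $d=r$ and $\omega=v$.

Suppose that $v^\perp$ is $s$-approximable for some $s>\phi^2$. Let $V$ be the hyperplane spanned by the vectors $\ell_{1,n},\dots,\ell_{r-1,n}$ of (3), and put $y=\log X_n$. The vectors $\ell_{j,n}/X_n$ converge to independent vectors. So for large $n$ we have $|v\cdot\ell|\le X_n^{-s}|\ell|$ on $V$, and $|\ell_{j,n}|\le e^{y+C_1}$ for a constant $C_1$. For $q\le sy$ it follows that
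$$\|\ell\|_q=|\ell|\ \text{ on }V,\qquad M_{r-1}(q)\le y+C_1.\tag{19}$$

Let $i$ be the least index with $a_i>y+C_0+C_1$. By (18), $q_i\le(\phi^2+o(1))y$, so $sy-q_i\to\infty$ as $n\to\infty$.

For $q\in[q_i,sy]$ we have $M_r(q)\ge a_i-C_0>y+C_1$. Hence every integer vector outside $V$ has $\|\cdot\|_q$-norm greater than $e^{y+C_1}$. By (19), the first $r-1$ minima are therefore the Euclidean minima of $V\cap\mathbb Z^r$. So $M_1+\dots+M_{r-1}$ is constant on $[q_i,sy]$.

On the other hand, $P_{r-1}(sy)\le y+C_0+C_1<a_i$. So the element that starts to grow at $q_i$ has not reached $a_i$ by $q=sy$. Thus $P_1+\dots+P_{r-1}$ increases by $sy-q_i$ on $[q_i,sy]$. This forces $sy-q_i\le2(r-1)C_0$, a contradiction.

Hence $\mathcal Q_s\ne\mathcal M$ for all $s>\phi^2$, and Theorem 4 is proved. ∎

### 5.5. An intermediate example

Formula (4) can give a set strictly between the two extremes. Let $\omega=v=(1,\sqrt2,\beta)$, where $\beta>0$ is a Liouville number. Then (5) fails for every $s$, so $\mathcal Q_s\neq\mathcal M_{\rm eig}$.

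Suppose $v^\perp$ were $s$-approximable with $s\ge4$. The integer vectors $y=\ell_{1,n}\times\ell_{2,n}$ would satisfy $|y_1|\asymp X_n^2$ and
$$|y_2-\sqrt2y_1|\le|v\times y|=\big|(v\cdot\ell_{2,n})\ell_{1,n}-(v\cdot\ell_{1,n})\ell_{2,n}\big|=o(X_n^{2-s})=o(1/|y_1|).$$
This is impossible, because $\sqrt2$ is badly approximable. So $\mathcal M_{\rm eig}\subsetneq\mathcal Q_s\subsetneq\mathcal M$ for every $s\ge4$.
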